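\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\mathrm{Gal}}

\title{A short proof of a bound for the torsion conductor of a non-CM elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The torsion conductor $m_E$ of a non-CM elliptic curve $E/\Q$ is the level of its adelic Galois image. Let $R_E$ be the product of the primes of bad reduction. Jones proved that $m_E \ll R_E^5$ for semi-stable $E$, and for all non-CM $E$ if Serre's uniformity question has a positive answer. We give a short proof of both statements, with exponent $3$ in place of $5$. Each large good prime is handled by its inertia group, and each remaining prime by extracting roots.
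\end{abstract}

\section{Introduction}

The Galois action on the torsion points of an elliptic curve $E$ over $\Q$ gives, once a basis is fixed, a continuous representation
\[
\varphi_E : \Gal(\overline{\Q}/\Q) \longrightarrow GL_2(\hat{\Z}) = \prod_p GL_2(\Z_p).
\]
Write $G$ for its image. When $E$ has no complex multiplication, $G$ is open by a theorem of Serre \cite{serre}, so the following definition from \cite{jones} makes sense.

\begin{definition}
The \textbf{torsion conductor} $m_E$ of a non-CM curve $E$ is the least $m \geq 1$ such that $G$ contains the kernel of $GL_2(\hat{\Z}) \to GL_2(\Z/m\Z)$. Equivalently, it is the least $m$ such that $G$ is the full preimage of $\Gal(\Q(E[m])/\Q)$.
\end{definition}

The size of $m_E$ is tied to Serre's uniformity question \cite[p.~299]{serre}, which over $\Q$ reads as follows.

\begin{question} \label{uniformity}
Is there a constant $C$ such that every non-CM elliptic curve $E/\Q$ satisfies
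\begin{equation} \label{surjective}
\Gal(\Q(E[p])/\Q) = GL_2(\F_p) \quad \text{for all primes } p \geq C\,?
\end{equation}
\end{question}

To our knowledge this is still open. Mazur \cite[Theorem 4]{mazur} proved that \eqref{surjective} holds with $C = 11$ whenever $E$ is semi-stable.

Let $\Delta_E$ be the minimal discriminant of $E$, and let $R_E$ be the product of the primes dividing it. The main theorem of Jones \cite{jones} is the following statement with exponent $5$.

\begin{theorem} \label{main}
As $E$ ranges over the semi-stable non-CM elliptic curves over $\Q$,
\[
m_E \ll R_E^{\,3},
\]
with an absolute implied constant. A positive answer to Question \ref{uniformity} gives the same estimate as $E$ ranges over all non-CM elliptic curves over $\Q$.
\end{theorem}

We start from the same three results as \cite{jones}: Mazur's theorem, a theorem of Arai, and Serre's lifting lemma. Each describes the image at a single prime. The problem is to pass from these to $G$, since division fields of coprime levels may intersect. In \cite{jones} this is done by a nested induction on the intersections of division fields, followed by a comparison of the simple subquotients of the groups $GL_2(\Z/M\Z)$ and an appeal to Minkowski's theorem.

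We replace all of this by writing down elements of $G$ that are trivial away from a given prime $p$. If $p$ is large and good, the inertia group at $p$ consists of such elements, and their conjugates generate $GL_2(\Z_p)$. For any other $p$, we take a root of the desired element, lift it to $G$, and raise the lift to the corresponding power. This restores the component at $p$ and pushes the other components towards the identity.

\begin{remark}
The exponent $3$ is not the best known. In the later paper \cite{jones2}, Jones shows that $m_E \leq 2\,[GL_2(\hat{\Z}) : G]\,R_E$. Together with a uniform bound for the adelic index (see \cite{zywina}), this gives exponent $1$. That route is considerably longer, and we use neither ingredient. The point of this note is the proof.
\end{remark}

\begin{notation}
The letters $p$ and $\ell$ stand for primes. We write $g_p$ for the component at $p$ of $g \in GL_2(\hat{\Z})$, and $G_p$ for the projection of $G$ to $GL_2(\Z_p)$. For $n \geq 1$ put
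\[
\Gamma_p(n) := \{ x \in GL_2(\Z_p) : x \equiv I \bmod n\Z_p \},
\]
which is all of $GL_2(\Z_p)$ if $p \nmid n$. We also view $GL_2(\Z_p)$ as the subgroup of $GL_2(\hat{\Z})$ whose elements have component $I$ at every $\ell \neq p$. With this convention, $\Gamma_p(n) \subseteq G$ is a stronger assertion than $\Gamma_p(n) \subseteq G_p$.
\end{notation}

\section{Acknowledgments}

The choice of inputs, and the separate treatment of a finite set of primes and its complement, are taken from Jones \cite{jones}, who builds on Lang and Trotter \cite{langtrotter}. Lemmas \ref{good} and \ref{bad} below do the jobs of his splitting and stabilizing lemmas, with different proofs.

Campagna and Stevenhagen \cite[Section 3]{cs} prove essentially the statement of Lemma \ref{good} for $p \geq 7$, using ramification for the cyclotomic part and Jordan--H\"older factors for the rest. Campagna and Pengo \cite{cp} use inertia groups to separate the division fields of CM curves. The matrix computation in Lemma \ref{good} is of the classical kind used to find the normal subgroups of linear groups over local rings \cite{klingenberg}. A relative of Lemma \ref{bad} is \cite[Proposition 6.1]{belov}, and the use of powers to move between congruence subgroups goes back at least to \cite[p.~IV-23]{serre2}.

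\section{Proof of Theorem \ref{main}}

Besides Mazur's theorem, we quote two results about a single prime. The first is \cite[Theorem 1.2]{arai} for the field $\Q$.

\begin{theorem}[Arai] \label{arai}
For each prime $p$ there is an integer $a_p \geq 1$ such that $\Gamma_p(p^{a_p}) \subseteq G_p$ for all non-CM elliptic curves $E/\Q$.
\end{theorem}

The second is Serre's lifting lemma (\cite[Lemma 3, p.~IV-23]{serre2}, or \cite[Lemma 2.1]{arai} for this form): for $p \geq 5$, a closed subgroup of $GL_2(\Z_p)$ contains $SL_2(\Z_p)$ if its reduction contains $SL_2(\F_p)$. By the Weil pairing, $\det \varphi_E$ is the cyclotomic character, so $\det G_p = \Z_p^\times$. Hence, for $p \geq 5$,
\begin{equation} \label{lifting}
\Gal(\Q(E[p])/\Q) = GL_2(\F_p) \; \Longrightarrow \; G_p = GL_2(\Z_p).
\end{equation}

The passage to the adelic image is the following explicit statement, whose proof uses none of the three quoted results.

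\begin{theorem} \label{explicit}
Let $E/\Q$ be a non-CM elliptic curve, and let $n$ be a positive multiple of $12$ and of $R_E$ such that
\begin{equation} \label{hypothesis}
\Gamma_p(n) \subseteq G_p \quad \text{for every prime } p.
\end{equation}
Put $e := \prod_{\ell \mid n} (\ell^2 - 1)$. Then $m_E \leq ne \leq n^3$.
\end{theorem}

To deduce Theorem \ref{main}, fix $C \geq 5$ such that \eqref{surjective} holds for all the curves under consideration. For semi-stable curves Mazur's theorem allows $C = 11$, and in the second assertion $C$ exists by assumption. Set
\[
A := 12 \prod_{p < C} p^{a_p}, \qquad n := A R_E.
\]
Then \eqref{hypothesis} holds for $p < C$ by Theorem \ref{arai}, and for $p \geq C$ by \eqref{lifting}. Thus $m_E \leq A^3 R_E^3$, where $A$ does not depend on $E$.

\medskip

\noindent \emph{Proof of Theorem \ref{explicit}.}
The group $G$ is compact, hence closed. So if it contains a subgroup $H_p \subseteq GL_2(\Z_p)$ for each $p$ in some set of primes, it contains $\prod_p H_p$. We will prove two lemmas under the hypotheses of the theorem.

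\begin{lemma} \label{good}
If $p \nmid n$, then $GL_2(\Z_p) \subseteq G$.
\end{lemma}

\begin{lemma} \label{bad}
If $p \mid n$, then $\Gamma_p(ne) \subseteq G$.
\end{lemma}

They show that $G$ contains $\prod_p \Gamma_p(ne)$, which is the kernel of reduction modulo $ne$. \hfill $\Box$

\medskip

\noindent \emph{Proof of Lemma \ref{good}.}
Here $p \geq 5$, the curve has good reduction at $p$, and $G_p = GL_2(\Z_p)$ by \eqref{hypothesis}. The group $N := G \cap GL_2(\Z_p)$ is normalized by $G$, so it is normal in $G_p = GL_2(\Z_p)$.

An inertia group at $p$ acts trivially on the torsion of order prime to $p$ \cite[Proposition VII.4.1]{silverman}, so $\varphi_E$ maps it into $N$. The $p$-adic cyclotomic character maps it onto $\Z_p^\times$, because $\Q(\mu_{p^\infty})$ is totally ramified at $p$. Therefore $\det N = \Z_p^\times$, and it remains to show that $SL_2(\Z_p) \subseteq N$.

Choose $g \in N$ whose determinant is not a square modulo $p$. Then $g$ is not scalar modulo $p$, so $\Z_p^2$ has a basis of the form $v, gv$. After conjugating $g$, we may assume that it sends the first standard basis vector to the second. Put
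\[
d := \begin{pmatrix} 2 & 0 \\ 0 & 1 \end{pmatrix}, \qquad
d' := g^{-1} d g = \begin{pmatrix} 1 & * \\ 0 & 2 \end{pmatrix}, \qquad
u(t) := \begin{pmatrix} 1 & t \\ 0 & 1 \end{pmatrix};
\]
the matrix $d'$ has this shape because it fixes the first basis vector and has determinant $2$. Conjugation by $d$ sends $u(t)$ to $u(2t)$, and conjugation by $d'$ sends it to $u(t/2)$. But $d$ and $d'$ agree modulo $N$, so $u(3t/2) \in N$ for all $t \in \Z_p$. Since $3/2$ is a unit, $N$ contains every $u(t)$. By normality it contains their transposes too, and these matrices together generate $SL_2(\Z_p)$. \hfill $\Box$

\medskip

\noindent \emph{Proof of Lemma \ref{bad}.}
For any prime $\ell$, any $z \in GL_2(\Z_\ell)$ and any $k \geq 1$, we have
\begin{equation} \label{exponent}
z^{(\ell^2-1)\ell^k} \equiv I \pmod{\ell^k}.
\end{equation}
Indeed, the eigenvalues of $z$ modulo $\ell$ lie in $\F_{\ell^2}^\times$, so $z^{\ell^2-1}$ is unipotent modulo $\ell$ and its $\ell$-th power is $I$ modulo $\ell$. By the binomial theorem, each further $\ell$-th power improves the congruence by a factor $\ell$.

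Now let $x \in \Gamma_p(ne)$. Let $q$ be the product of the primes $\ell \neq p$ dividing $n$, fix $k \geq 1$, and put $r := eq^k$. Since $p \mid n$ and $4 \mid n$, the $p$-adic logarithm and exponential are inverse bijections between $\Gamma_p(c)$ and $cM_2(\Z_p)$ for every positive multiple $c$ of $n$. As $q$ is a unit in $\Z_p$, the matrix
\[
y := \exp\left( r^{-1} \log x \right)
\]
lies in $\Gamma_p(n)$ and satisfies $y^r = x$.

By \eqref{hypothesis} there is $g \in G$ with $g_p = y$. By Lemma \ref{good}, $G$ contains $\prod_{\ell \nmid n} GL_2(\Z_\ell)$, so we may arrange that $g_\ell = I$ for all $\ell \nmid n$. Using \eqref{exponent} at the primes dividing $q$, we find that $h := g^r \in G$ satisfies
\[
h_p = x, \qquad h_\ell = I \;\; (\ell \nmid n), \qquad h_\ell \equiv I \bmod \ell^k \;\; (\ell \mid q).
\]
As $k \to \infty$, these elements converge to $x$ in $GL_2(\hat{\Z})$. Since $G$ is closed, $x \in G$. \hfill $\Box$

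\medskip

We close with a remark on the constants. The only ineffective quantities above are the $a_p$, whose existence rests on Faltings' theorem. Jones \cite{jones} asks whether they can all be bounded by a single integer $a$. Suppose so, and let $P_E$ be the product of the primes $p$ with $\Gal(\Q(E[p])/\Q) \neq GL_2(\F_p)$. Then Theorem \ref{explicit} applies with $n = 12\,(6P_E)^{a} R_E$, for which $e \leq (6 P_E R_E)^2$. This would give
\[
m_E \ll P_E^{\,a+2} R_E^{\,3}
\]
for every non-CM elliptic curve $E/\Q$.

\begin{thebibliography}{99}

\bibitem{arai} K. Arai, \emph{On uniform lower bound of the Galois images associated to elliptic curves}, J. Th\'eor. Nombres Bordeaux \textbf{20} (2008), 23--43; arXiv:math/0703686.

\bibitem{belov} A. Bourdon, \"O. Ejder, Y. Liu, F. Odumodu and B. Viray, \emph{On the level of modular curves that give rise to isolated $j$-invariants}, Adv. Math. \textbf{357} (2019); arXiv:1808.04520.

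\bibitem{cp} F. Campagna and R. Pengo, \emph{Entanglement in the family of division fields of elliptic curves with complex multiplication}, arXiv:2006.00883.

\bibitem{cs} F. Campagna and P. Stevenhagen, \emph{Cyclic reduction densities for elliptic curves}, arXiv:2001.00028.

\bibitem{jones} N. Jones, \emph{A bound for the torsion conductor of a non-CM elliptic curve}, Proc. Amer. Math. Soc. \textbf{137} (2009), 37--43; arXiv:0711.1546.

\bibitem{jones2} N. Jones, \emph{A bound for the conductor of an open subgroup of $GL_2$ associated to an elliptic curve}, Pacific J. Math. \textbf{308} (2020), no.~2; arXiv:1904.10431.

\bibitem{klingenberg} W. Klingenberg, \emph{Lineare Gruppen \"uber lokalen Ringen}, Amer. J. Math. \textbf{83} (1961), 137--153.

\bibitem{langtrotter} S. Lang and H. Trotter, \emph{Frobenius distributions in $GL_2$-extensions}, Lecture Notes in Math. \textbf{504}, Springer, 1976.

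\bibitem{mazur} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44} (1978), 129--162.

\bibitem{serre2} J.-P. Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem{serre} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{silverman} J. H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Graduate Texts in Math. \textbf{106}, Springer, 2009.

\bibitem{zywina} D. Zywina, \emph{Possible indices for the Galois image of elliptic curves over $\Q$}, arXiv:1508.07663.

\end{thebibliography}

\end{document}
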